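# The Tsirelson property is QWEP, and six binary measurements detect it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring and Hart proved that QWEP C\*-algebras have the Tsirelson property and asked whether the converse holds. We prove that it does. We also show that, after matrix amplification, one fixed Bell scenario detects every failure of QWEP. Six questions with two answers suffice, and so do two questions with five answers. In particular, $C_{qa}(6,2)\ne C_{qc}(6,2)$ and $C_{qa}(2,5)\ne C_{qc}(2,5)$.

## 1. Introduction

All C\*-algebras are unital. In the scenario $(k,m)$, each party has $k$ questions with $m$ answers. The set $C_{qa}(k,m)$ is the closure of the finite-dimensional quantum correlation tables, and $C_{qc}(k,m)$ is the set of commuting-operator tables. Both are compact and convex.

Following [GH], let $C_{\min}(C,D,k,m)$ be the closure of the set of tables $\phi(A^x_a\otimes B^y_b)$, where $A^x$ and $B^y$ are POVMs in $C$ and $D$, and $\phi$ is a state on $C\otimes_{\min}D$. Define $C_{\max}$ in the same way using $\otimes_{\max}$. We always have $C_{\min}\subseteq C_{qa}$, and every table in $C_{qa}$ comes from a state on some minimal tensor product [Fr, J+].

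The pair $(C,D)$ is a *Tsirelson pair* if $C_{\min}=C_{\max}$ in all scenarios. The algebra $C$ has the *Tsirelson property* (TP) if this holds for every $D$.

**Previous results.** Goldbring and Hart proved that QWEP implies TP [GH, Corollary 4.4]. They asked whether the converse holds and whether TP passes to direct products [GH, Questions 4.5 and 4.6]. I know of no later answer to either question. The equivalence of Tsirelson's problem with the QWEP conjecture [Fr, J+, Oz2] concerns all algebras at once.

By MIP\*=RE [JNVWY], $C_{qa}\neq C_{qc}$ in some scenario, and an explicit example is given in [GYZ1]. The smallest scenario previously known to me is $(8,2)$, due to Gao, Yu and Zhi [GYZ2]. They compress any synchronous binary obstruction in a tracial algebra into eight projections in a matrix amplification of that algebra.

**New results.** Put
$$\mathcal S=\{(6,2),(4,3),(3,4),(2,5)\}.$$

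**Theorem A.** *Fix $(k,m)\in\mathcal S$. For a C\*-algebra $C$, the following are equivalent.*

1. *$C$ is QWEP.*
2. *$C$ has the Tsirelson property.*
3. *$(C,C^{op})$ is a Tsirelson pair.*
4. *$C_{\max}(M_L(C),M_L(C)^{op},k,m)\subseteq C_{qa}(k,m)$ for every $L\geq1$.*

This answers both questions of Goldbring and Hart, since QWEP passes to direct products.

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. A *tracial table* has the form $\tau(A^x_aB^y_b)$, where $A^x$ and $B^y$ are POVMs in that algebra.

**Theorem B.** *Let $N$ be a tracial algebra that is not QWEP, and let $(k,m)\in\mathcal S$. For some $L$, the algebra $M_L(N)$ has a tracial table outside $C_{qa}(k,m)$.*

Such algebras $N$ exist by [JNVWY], and tracial tables belong to $C_{qc}$. This gives:

**Corollary C.** *$C_{qa}(k,m)\subsetneq C_{qc}(k,m)$ for every $(k,m)\in\mathcal S$.*

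Two is the least possible number of questions for a separation. Our tables are not synchronous, so the bound of eight in [GYZ2] for the synchronous variant is not changed.

**Method and credit.** Lemma 2.3 adapts Kirchberg's Jordan homomorphism argument [Ki]. The plan of storing an obstruction in the blocks of a rigid matrix algebra follows [GYZ2]; see [FMS] for earlier constant-size encodings. Our four projections are a weighted version of those in [KRS, MPS]. Section 6 uses the introspection idea of [NW].

We give each party one block-diagonal projection, in two different bases. A single real number prescribes most of Alice's blocks through its digit expansion. These prescribed blocks make the interaction of the remaining blocks simulate an arbitrary Bell inequality.

## 2. Theorem A, assuming Theorem B

We use the standard permanence properties of QWEP [Ki; Oz1, Section 4]. An algebra is QWEP if and only if its bidual is. QWEP passes to quotients, products, matrix algebras, opposite algebras, ranges of conditional expectations, and weak closures of increasing unions of possibly nonunital subalgebras.

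We also use the following fact.

**(K)** *Every POVM in $C''$ is a strong limit of POVMs in $C$.*

Indeed, use Kaplansky's theorem to approximate its elements by positive contractions $a_i\in C$. Conjugate these by $f(\sum_i a_i)$, where $f(s)=\min(1,s^{-1/2})$, and add the positive remainder to the first element.

Fix a scenario. Let $\mathcal Q(C)$ be the closure of the tables $\omega^y_b(A^x_a)$, where the $A^x$ are POVMs in $C$, the $\omega^y_b$ are positive functionals, and $\sum_b\omega^y_b$ is a state independent of $y$.

Call $B$ a *retract* of $C$ if its identity factors through $C$ by unital completely positive maps. In that case $\mathcal Q(B)\subseteq\mathcal Q(C)$. Nonzero corners and ranges of conditional expectations are retracts.

**Lemma 2.1.** $\mathcal Q(C^{**})=\mathcal Q(C)=C_{\max}(C,C^{op},k,m)$.

*Proof.* Clearly $C_{\max}\subseteq\mathcal Q(C)\subseteq\mathcal Q(C^{**})$. Take a table $\omega^y_b(A^x_a)$ on $\mathcal M=C^{**}$.

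Approximate the functionals weak\* by normal positive functionals $\rho^y_b$, and put $\rho^y=\sum_b\rho^y_b$. The differences $\rho^y-\rho^1$ tend weakly to zero in $\mathcal M_*$. After taking convex combinations, they tend to zero in norm. Put
$$\rho=\rho^1+\sum_y(\rho^y-\rho^1)_+,$$
add $\rho-\rho^y\geq0$ to $\rho^y_1$, and normalize. This shows that it suffices to treat normal $\omega^y_b$.

Represent their common sum by a vector $\xi$ in the standard form of $\mathcal M$. The commutant Radon–Nikodym theorem gives POVMs $B^y$ in $\mathcal M'$ with $\omega^y_b(a)=\langle\xi,aB^y_b\xi\rangle$. The algebra $\mathcal M'\cong\mathcal M^{op}$ is generated by a representation of $C^{op}$. Apply (K) on both sides. ∎

**Lemma 2.2.** *If $C$ is not QWEP, then some tracial algebra that is not QWEP is a retract of $C^{**}$.*

*Proof.* Either the finite or the properly infinite summand of $C^{**}$ is not QWEP. Suppose it is the properly infinite summand $\mathcal M$, and let $\mathcal C$ be its continuous core.

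By [Ta, Chapters X and XII], $\mathcal C$ is semifinite and is the fixed-point algebra of an $\mathbb R$-action on $\mathcal M\bar\otimes B(L^2\mathbb R)\cong\mathcal M$. Moreover, $\mathcal M$ is the fixed-point algebra of the dual action on $\mathcal C$. Averaging with invariant means gives conditional expectations onto both fixed-point algebras. Thus $\mathcal C$ is a retract of $\mathcal M$, and it is not QWEP.

In either case we have a semifinite retract that is not QWEP. Its corners of finite trace form an increasing family with weakly dense union. One of these corners is therefore not QWEP. ∎

**Lemma 2.3.** *If every binary tracial table of a tracial algebra $N$ belongs to $C_{qa}$, then $N$ is QWEP.*

*Proof.* Synchronous tables in $C_{qa}$ are limits of synchronous tracial tables of matrix projections [KPS, Theorem 3.6]. Apply this to each finite set of projections in $N$ and take a tracial matrix ultraproduct $\mathcal R$. We obtain a map $\theta$ from projections of $N$ to projections of $\mathcal R$ satisfying
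$$\tau(\theta(p)\theta(q))=\tau(pq).$$

This map preserves orthogonality and extends to a linear isometry of $L^2$-spaces. For self-adjoint $a$ with finite spectrum, it follows that $\|\theta(a)\|\le\|a\|$ and $\theta(a^2)=\theta(a)^2$. By continuity, $\theta:N\to\mathcal R$ is a trace-preserving Jordan \*-homomorphism. In particular it is normal and injective.

By Størmer's theorem [Oz1, Section 2], a central projection of $\theta(N)''$ splits $\theta$ into a homomorphism and an antihomomorphism. Hence $N=N_1\oplus N_2$, where $N_1$ and $N_2^{op}$ embed normally in $\mathcal R$. The algebra $\mathcal R$ is QWEP, being a quotient of a product of matrix algebras. Trace-preserving conditional expectations now show that $N$ is QWEP. ∎

*Proof of Theorem A.* The implication (1)⇒(2) is [GH, Corollary 4.4]. Applying it to $M_L(C)$ gives (1)⇒(4), and (2)⇒(3) is immediate.

Suppose (1) fails, and take $N$ from Lemma 2.2. By Lemma 2.1, every tracial table of $M_L(N)$ belongs to $C_{\max}(M_L(C),M_L(C)^{op},\cdot,\cdot)$. Then (3) fails by Lemma 2.3, and (4) fails by Theorem B. ∎

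## 3. Four projections

Fix $n\ge2$ and $0\le\varepsilon<1$, and put $\eta=1/(2n)$. On $\mathbb C^{2n}$, with basis $v_0,\dots,v_{2n-1}$, define
$$hv_{2i}=-(2i+1)\eta\,v_{2i},\qquad hv_{2i+1}=(2i+1)\eta\,v_{2i+1},\qquad h'=-\eta-h.$$
Let $d$ interchange $v_{2i}$ and $v_{2i+1}$ with coefficient
$$c_{2i+1}=\sqrt{1-\varepsilon^2\eta^2(2i+1)^2}\qquad(0\le i<n).$$
Let $d'$ interchange $v_{2i-1}$ and $v_{2i}$ with coefficient
$$c_{2i}=\sqrt{1-i^2/n^2}\qquad(1\le i<n),$$
and put $d'v_0=v_0$ and $d'v_{2n-1}=0$. Then
$$p_{1,2}=\tfrac12(1+d\pm\varepsilon h),\qquad p_{3,4}=\tfrac12(1+h'\pm d')$$
are projections. Writing $\operatorname{tr}$ for the normalized trace, we have
$$p_1-p_2+\varepsilon(p_3+p_4-1+\eta)=0,\qquad \operatorname{tr}(p_3-p_4)=\eta.\tag{3.1}$$

**Lemma 3.1.** *Let $\varepsilon>0$. Any four projections satisfying (3.1) in a tracial algebra are the images of $p_1,\dots,p_4$ under a unital embedding of $M_{2n}$.*

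*Proof.* Define $h,d,h',d'$ from the given projections by inverting the formulas for $p_1,\dots,p_4$. Then
$$dh=-hd,\quad d^2=1-\varepsilon^2h^2,\quad d'h'=-h'd',\quad d'^2=1-h'^2,\quad h'=-\eta-h.$$
The projection $V_0=p_3\wedge(1-p_4)$ has trace at least $\eta$. It satisfies $h'V_0=0$ and $d'V_0=V_0$. For $1\le l<2n$, put $V_l=dV_{l-1}/c_l$ if $l$ is odd, and $V_l=d'V_{l-1}/c_l$ if $l$ is even.

Inductively, $V_l^*V_l=V_0$, and $h$ acts on the range of $V_l$ by the eigenvalue assigned to $v_l$. These $2n$ ranges are orthogonal and each has trace at least $1/(2n)$, so they sum to $1$. Also $h'V_{2n-1}=-V_{2n-1}$, which gives $d'V_{2n-1}=0$. The matrix units $V_lV_{l'}^*$ give the embedding. ∎

Let $z_i$ be the projection onto $\operatorname{span}(v_{2i},v_{2i+1})$. It commutes with $p_1$ and $p_2$. Choose real unit vectors $\xi_i$ and $\xi_i^\perp$, continuously in $\varepsilon$, spanning the ranges of $z_ip_1$ and $z_i(1-p_1)$.

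The next lemma shows that, at $\varepsilon=0$, the operator $\Gamma=p_1p_3p_1$ on $\operatorname{ran}p_1$ has eigenvalues $1>\gamma_0>\dots>\gamma_{n-1}>0$. This persists for small $\varepsilon$. Thus $\mathbb C^{2n}$ splits into corresponding planes invariant under $p_1$ and $p_3$. Their projections $z'_j$ depend continuously on $\varepsilon$. Put
$$a_{ij}=\gamma_j\langle\xi_i,z'_j\xi_i\rangle,\qquad b_{ij}=(2i+1)^2\langle\xi_i^\perp,z'_j\xi_i^\perp\rangle.$$
Since $(1-p_1)p_2(1-p_1)=\varepsilon^2h^2(1-p_1)$, the unnormalized trace satisfies
$$\operatorname{Tr}(z_ip_1z'_jp_3)=a_{ij},\qquad \operatorname{Tr}(z_ip_2z'_j(1-p_1))=\varepsilon^2\eta^2b_{ij}.\tag{3.2}$$

Write $u_j=(j+\frac12)/n$ and $k_i=(-1)^i(2i+1)$. As $i$ ranges over the nonnegative integers, $k_i$ ranges over $1+4\mathbb Z$.

**Lemma 3.2.** *Let $\varepsilon=0$.*

*(a) We have $\gamma_j=1-u_j$. The functions $1$, $\sum_i a_{ij}$ and $\sum_i b_{ij}$ span the polynomials in $j$ of degree at most two.*

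*(b) Fix $i$. Spread each mass $a_{ij}$, respectively $b_{ij}$, uniformly over $u\in[j/n,(j+1)/n)$. As $n\to\infty$, these measures converge in total variation to*
$$\frac{(1-\sin\theta)(1-\sin k_i\theta)}{2\pi}\,d\theta,\qquad\text{respectively}\qquad \frac{k_i^2(1+\sin k_i\theta)}{\pi}\,d\theta,$$
*where $u=(1+\sin\theta)/2$ and $|\theta|\le\pi/2$.*

*Proof.* Here $\xi_i,\xi_i^\perp=(v_{2i}\pm v_{2i+1})/\sqrt2$. The matrix of $\Gamma$ is tridiagonal, with off-diagonal entries $c_{2i}/4$. Its diagonal entries are $(1-\eta)/2$, with an extra $1/4$ at $i=0$.

Therefore $n(1-\Gamma)-\frac12$ has diagonal entries $A_i+C_i$ and off-diagonal entries $-\sqrt{A_{i-1}C_i}$, where
$$A_i=\frac{n-1-i}{4},\qquad C_0=0,\qquad C_i=\frac{n+i}{4}\quad(i\ge1).$$
This is the recurrence matrix of the Hahn polynomials $Q_i(\,\cdot\,;-\frac12,\frac12,n-1)$ [KLS, §9.5]. Its eigenvalues are $j=0,\dots,n-1$, and the normalized orthogonality weights are
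$$\omega_j:=\langle\xi_0,z'_j\xi_0\rangle=\frac1n\binom{j-\frac12}{j}\binom{n-j-\frac12}{n-1-j}.$$
The diagonal coefficient in the Hahn difference equation gives
$$\sum_i i(i+1)\langle\xi_i,z'_j\xi_i\rangle=(j+\tfrac12)(n-1-j)+j(n+\tfrac12-j).$$

The compression of $p_3$ to $\operatorname{ran}(1-p_1)$ has the same matrix as $\Gamma$, except for the signs of the off-diagonal entries. On the $j$th plane its eigenvalue is $1-\gamma_j=\gamma_{n-1-j}$. Hence
$$\langle\xi_i^\perp,z'_j\xi_i^\perp\rangle=\langle\xi_i,z'_{n-1-j}\xi_i\rangle.\tag{3.3}$$
So $\sum_i a_{ij}=\gamma_j$ has degree one and $\sum_i b_{ij}$ has degree two. This proves (a).

By Stirling's formula, the step functions $n\omega_j$ converge pointwise to $\frac2\pi\sqrt{(1-u)/u}$. All these functions are probability densities, so the convergence also holds in $L^1$.

We have $\langle\xi_i,z'_j\xi_i\rangle=\omega_j\pi_{i,n}(\gamma_j)^2$, where $\pi_{i,n}$ is the $i$th orthonormal polynomial of $\Gamma$. The recurrence coefficients converge as $n\to\infty$. Thus, for fixed $i$, the function $\pi_{i,n}(\cos^2\vartheta)$ converges uniformly to $\cos((2i+1)\vartheta)/\cos\vartheta$.

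With $u=\sin^2\vartheta$, the masses $\langle\xi_i,z'_j\xi_i\rangle$ therefore converge to $\frac4\pi\cos^2((2i+1)\vartheta)\,d\vartheta$. By (3.3), the limit for $\xi_i^\perp$ has $\sin^2$ in place of $\cos^2$. Substituting $\theta=2\vartheta-\pi/2$ proves (b). ∎

## 4. Simulating an arbitrary Bell inequality

From now on, fix a tracial algebra $N$ that is not QWEP.

A binary table is described by numbers $\langle P_i\rangle$, $\langle Q_j\rangle$ and $\langle P_iQ_j\rangle$, where $P_i$ and $Q_j$ are the effects for answer $1$. For $0\le i,j<n$, consider the seven quantities
$$\begin{gathered}
\sum_{i,j}a_{ij}\langle P_iQ_j\rangle,\quad \sum_{i,j}b_{ij}\langle P_iQ_j\rangle,\quad \sum_i\langle P_i\rangle,\quad\sum_i(2i+1)^2\langle P_i\rangle,\\
\sum_j\langle Q_j\rangle,\quad\sum_{i,j}a_{ij}\langle Q_j\rangle,\quad\sum_{i,j}b_{ij}\langle Q_j\rangle.
\end{gathered}\tag{4.1}$$

**Proposition 4.1.** *There exist integers $M\geq1$ and $n\geq2M+2$, a set $S\subseteq\{2M,\dots,n-2\}$, a real linear combination $\Psi$ of (4.1), and projections $P_i,Q_j\in N$, such that:*

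- *$P_i=1_S(i)$ for all $i\ge M$;*
- *at $\varepsilon=0$, the value of $\Psi$ on their tracial table strictly exceeds its maximum over the tables in $C_{qa}$ satisfying $\langle P_i\rangle=1_S(i)$ for all $i\ge2M$.*

*Proof.* A *problem* consists of finite measure spaces $X\subset\mathbb R$ and $Y$, with an integrable real kernel $K$ and integrable real fields $f$ and $g$. Its payoff, for simple functions $P$ and $Q$ whose values are effects, is
$$\iint K(x,y)\langle P(x)Q(y)\rangle+\int f(x)\langle P(x)\rangle+\int g(y)\langle Q(y)\rangle.$$
Let $\Delta$ be the supremum over tracial strategies in $N$ with $P=0$ outside $[1,3/2)$, minus the supremum over all strategies whose tables lie in $C_{qa}$.

We use three rules.

- **Continuity.** $\Delta$ is $2$-Lipschitz in the $L^1$-norm of each of $K,f,g$.
- **Averaging.** A cell on which the coefficients are constant can be replaced by a point of the same mass, by averaging its effects. Cells in $X$ are taken inside or outside $[1,3/2)$.
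- **Freezing.** Where $|g(y)|\ge\int_X|K(x,y)|$, both suprema may be computed with $Q(y)=1_{\{g(y)>0\}}$. Such points can be deleted, provided the contribution of those with $Q=1$ is added to $f$. Likewise, points with $f(x)\le-\int_Y|K(x,y)|$ can be deleted.

Freezing follows from $0\le\langle PQ\rangle\le\langle Q\rangle$ and the analogous inequalities for $1-Q$ and for $P$.

Put
$$\kappa(x,y)=1-x^2-(1+x^2)\sin xy,\qquad H=1+\sup_y\int_{-4}^4|\kappa(x,y)|\,dx.$$

**Step 1: a problem with $\Delta>0$, kernel $\kappa$, $X=[-4,4)$, finite $Y$, and $f=\alpha+\alpha'x^2$.**

Lemma 2.3 and separation of convex sets give a finite problem with $\Delta>0$. Scale it so that its kernel entries lie in $[-1,1]$. Label Alice's questions by rationally independent points $x_a\in(1,3/2)$.

For $x\ge1$, the range of $\kappa(x,\cdot)$ contains $[-1,1]$. By Kronecker's theorem, we can label Bob's questions by distinct $y_b>0$ so that $\kappa(x_a,y_b)$ approximates the given kernel as closely as we like. So we may take $K=\kappa$.

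Replace each $x_a$ by an interval of small length $s$, with Lebesgue measure, and multiply $g$ by $s$. By continuity and averaging, $\Delta/s$ tends to the previous gap as $s\to0$. Fix $s$ with $\Delta>0$.

For a large constant $h_0$, define an odd function $\varphi_0$ on $[-4,4]$. On the positive half it equals $h_0+f/(1+x^2)$ on these intervals and zero elsewhere. The field $(1+x^2)(\varphi_0-h_0)$ extends $f$ and freezes every new point to zero. Thus we may take $X=[-4,4)$.

Approximate $\varphi_0$ in $L^1$ by a finite sum $-\sum_l m_l\sin(xy'_l)$. We may take $m_l>0$ by choosing the signs of the $y'_l$. After a small perturbation, all the numbers $|y_b|,|y'_l|$ are distinct and nonzero. The approximating field has the form
$$\sum_l m_l\kappa(x,y'_l)+\alpha+\alpha'x^2.$$
Add the points $y'_l$ to $Y$, with masses $m_l$ and field $H$. They freeze to $1$ and supply the sum in this display. This completes Step 1.

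**Step 2: producing Bob's field from a density outside $[-4,4]$.**

Replace each point of $Y$ by an interval whose length is $s$ times its mass, and multiply $f$ by $s$. Here $s$ is a new small parameter, and we continue to write $f=\alpha+\alpha'x^2$. The union $Y_0$ of the intervals is disjoint from $-Y_0$.

The three rules give $c>0$ and $0<\zeta<1$ such that the following holds for all sufficiently small $s$:

$(*)$ On any bounded interval containing $Y_0$, a field that is within $\zeta$ of $g$ on $Y_0$, and at most $-H$ elsewhere, gives $\Delta\ge cs$.

Put $H'=H+1+\sup|g|$. Let $\varphi$ be the odd function equal to $g+H'$ on $Y_0$ and zero off $Y_0\cup-Y_0$. Then $\|\varphi\|_1=O(s)$. Choose a Fejér mean $\widetilde\varphi$ with $\|\widetilde\varphi-\varphi\|_1\le cs/4$. Fourier inversion gives
$$\widetilde\varphi(y)=\int_{\mathbb R}\sigma(x)\sin xy\,dx,$$
where $\sigma$ is odd, continuous and compactly supported, and $\|\sigma\|_\infty=O(s)$. Fix $s$ so small that $8\|\sigma\|_\infty\le\zeta/2$.

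Set
$$\rho(x)=\frac{2\max(-\sigma(x),0)}{1+x^2}\,1_{\{|x|>4\}},\qquad \beta=-H'-\int\rho(x)(1-x^2)\,dx.$$
Then $0\le\rho\le1$, and
$$\int\rho(x)\kappa(x,y)\,dx+\beta=\widetilde\varphi(y)-H'-\int_{-4}^4\sigma(x)\sin xy\,dx.$$
Choose $\nu>0$ with $\nu y^2\le\zeta/2$ on $Y_0$, and put
$$g_*(y)=\int\rho(x)\kappa(x,y)\,dx+\beta-\nu y^2.$$
The field $g_*-(\widetilde\varphi-\varphi)$ satisfies $(*)$. Hence $g_*$ gives $\Delta\ge cs/2$ on every sufficiently large interval $[-R,R]$.

**Step 3: discretizing Alice's variable.**

Let $M$ be a multiple of $8$, and put $x_i=k_i/M$. The cells $[x_i-1/M,x_i+3/M)$ tile $\mathbb R$. Those with $i<2M$ tile $X$. The interval $[1,3/2)$ is a union of cells with $i<M$.

Since $0\le\rho\le1$, there are finite sets $S_M\subset\{i\ge2M\}$ such that
$$\frac4M\sum_{i\in S_M}\delta_{x_i}\longrightarrow\rho(x)\,dx$$
weakly, with uniformly bounded supports. To obtain them, round the cumulative masses on each of the two half-lines.

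Let $\mathcal G_M$ be the problem with points $x_i$ for $i<2M$, each of mass $4/M$, and with $Y=[-\pi M/2,\pi M/2]$. Keep $f=\alpha+\alpha'x^2$, and use the kernel and field
$$\kappa_M(x,y)=\Big(1-\sin\frac yM\Big)(1-\sin xy)-x^2(1+\sin xy),$$
$$g_M(y)=\frac4M\sum_{i\in S_M}\kappa_M(x_i,y)+\Big(\beta-\nu M^2\sin^2\frac yM\Big)\cos\frac yM.$$
As $M\to\infty$, we have $\kappa_M\to\kappa$ and $g_M\to g_*$ uniformly on compact sets.

The kernels are uniformly bounded for the relevant values of $x$. So is $g_M$, apart from its term $-\nu M^2\sin^2(y/M)\cos(y/M)$. For a large $R$ independent of $M$, this term freezes to zero every point with $R\le|y|\le\pi M/3$. It also freezes every point with $|y|\ge\pi M/3$, except on a set where $\cos(y/M)=O(M^{-2})$. That set has measure $O(1/M)$, and $g_M$ is uniformly bounded on it.

The three rules now give $\liminf_M\Delta(\mathcal G_M)\geq cs/2$. Fix $M$ with $\Delta(\mathcal G_M)>0$, and put $S=S_M$.

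**Step 4: discretizing Bob's variable.**

For large $n$, define
$$\begin{aligned}
\Psi={}&4\pi\sum_{i,j}(2a_{ij}-M^{-2}b_{ij})\langle P_iQ_j\rangle+\frac4M\sum_i(\alpha+\alpha'x_i^2)\langle P_i\rangle\\
&+\frac{2M}{n}\sum_j\big(\beta-\nu M^2(2u_j-1)^2\big)\langle Q_j\rangle.
\end{aligned}$$
By Lemma 3.2(a), this is a linear combination of (4.1) at $\varepsilon=0$.

Substitute $P_i=1_S(i)$ for $i\ge2M$ and discard the resulting constant term. By Lemma 3.2(b), with $y=M\theta$, the coefficients of the remaining problem converge in total variation to those of $\mathcal G_M$. Its gap is therefore positive for large $n$.

Choose a strategy in $N$ witnessing this gap. The payoff is affine in each effect separately. We can therefore replace the free effects, one at a time, by maximizing spectral projections. This proves the proposition. ∎

## 5. Six binary measurements

### 5.1. Realizations of approximable tables

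Every table in $C_{qa}$ has a realization by POVMs in commuting von Neumann algebras $\mathcal A,\mathcal B$ and a unit vector $\psi$ such that:

- $\psi$ is separating for both algebras;
- every table obtained from $\psi$ and POVMs in $\mathcal A,\mathcal B$ belongs to $C_{qa}$.

To see this, take the GNS representation of a state on a minimal tensor product. The second property follows from (K). Compressing by the support projections of the vector state in the two algebras gives the first property and preserves the second. We use only such realizations, and write $\langle T\rangle=\langle\psi,T\psi\rangle$.

Suppose some self-adjoint elements $a_l\in\mathcal A$ and $b_l\in\mathcal B$ satisfy $a_l\psi=b_l\psi$. Then $\langle a_la\rangle=\langle aa_l\rangle$ for all $a\in\mathcal A$. Thus the $a_l$ generate a tracial algebra, and so do the $b_l$. Also $a_{l_1}\cdots a_{l_r}\psi=b_{l_r}\cdots b_{l_1}\psi$. By separation, $a_l\mapsto b_l$ extends to an anti-isomorphism $a\mapsto a^\circ$ of the generated \*-algebras.

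If these algebras are full matrix algebras $M_r$, we may identify
$$\mathcal H=L^2(M_r,\operatorname{tr})\otimes\mathcal H_0,\quad\psi=1\otimes\psi_0,\quad\mathcal A=M_r\otimes\mathcal A_0,\quad\mathcal B=M_r^\circ\otimes\mathcal B_0.\tag{5.1}$$
Here $M_r$ acts on the left and $M_r^\circ$ on the right.

Say that $a\in\mathcal A_0$ has *ratio* $s>0$ if some $b\in\mathcal B_0$ satisfies $a\psi_0=sb\psi_0$ and $a^*\psi_0=s^{-1}b^*\psi_0$. The identity has ratio $1$. If $a,a'$ have ratios $s,s'$, then commutation gives
$$s^2\langle a'^*\psi_0,a^*\psi_0\rangle=\langle a\psi_0,a'\psi_0\rangle=s'^2\langle a'^*\psi_0,a^*\psi_0\rangle.$$
Consequently,
$$s\ne s'\quad\Longrightarrow\quad a\psi_0\perp a'\psi_0.\tag{5.2}$$

**Lemma 5.1.** *Assume (5.1). Let $p,q\in M_r$ be projections whose ranges have orthonormal bases $(\xi_i)$ and $(\zeta_i)$ with $\langle\xi_i,\zeta_l\rangle=\delta_{il}t_i$ and $t_i>0$. Suppose effects $A\in\mathcal A$ and $B\in\mathcal B$ satisfy*
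$$\langle A(1-p)^\circ\rangle=\langle(1-q)B\rangle=0,\qquad\langle Aq^\circ\rangle=\langle AB\rangle=\langle pB\rangle.$$
*Then $B$ is a projection, and*
$$A=\sum_{i,l}\xi_i\xi_l^*\otimes A_{il},\qquad B=\sum_{i,l}(\zeta_i\zeta_l^*)^\circ\otimes B_{il},\qquad t_lA_{il}\psi_0=t_iB_{il}\psi_0.$$
*In particular, $A_{il}$ has ratio $t_i/t_l$, and $B_{ii}=\sum_lB_{il}^*B_{il}$.*

*Proof.* A positive operator with zero expectation annihilates $\psi$. The first two conditions and separation therefore give $A\le p$ and $B\le q^\circ$. Applying the same observation to $(p-A)B$ and $A(q^\circ-B)$ gives
$$pB\psi=AB\psi=Aq^\circ\psi.$$
Comparing coefficients of $\xi_i\zeta_l^*$ gives the relation between the entries.

Also $pB^2\psi=BAq^\circ\psi=pB\psi$. The vector $(B^2-B)\psi$ lies in $q\mathcal H$, on which $p$ is injective. Hence $B^2=B$. The last assertions follow from $A_{il}^*=A_{li}$, $B_{il}^*=B_{li}$ and $B^2=B$. ∎

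**Lemma 5.2.** *Let $e,B$ be projections and $\phi$ a state. Suppose $\phi(ey)=\phi(ye)$ and $|\phi(By-yB)|\le2\varepsilon\|y\|$ for all $y$. Then*
$$\phi((e-B)_+)=\phi\big((e-eBe)^{1/2}\big)+o(1)$$
*as $\varepsilon\to0$, uniformly in $e,B,\phi$. Equality holds for traces.*

*Proof.* Irreducible representations of two projections have dimension at most two, and the two operators have equal matrix trace in each of them. This proves equality for traces.

Now pull the states back to the universal C\*-algebra of two projections. Every weak\* limit point as $\varepsilon\to0$ is a trace, so compactness gives the uniform statement. ∎

### 5.2. The table

Fix the data of Proposition 4.1. We will choose $t>0$ small, and then $\varepsilon>0$ sufficiently small in terms of $t$. Implied constants depend only on the fixed data. For $\varepsilon>0$, $\Psi$ denotes the same linear combination of (4.1). Its gap stays bounded below for small $\varepsilon$.

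Let $e=vv^*\le p_1$ be the projection onto the top eigenvector of
$$p_1(h^2+tp_3)p_1=p_1\big(\varepsilon^{-2}(1-p_2)+tp_3\big)p_1.\tag{5.3}$$
Take $v$ real. Let $\zeta_i$ be the unit vector in the range of $z_ip_2$ with $\langle\xi_i,\zeta_i\rangle=c_{2i+1}$. Put $w_i=\langle\zeta_i,v\rangle^2$.

At $\varepsilon=0$, the left side of (5.3) is $\operatorname{diag}((2i+1)^2\eta^2)+t\Gamma$. Its top eigenvalue is simple. Since $\Gamma$ is tridiagonal with nonzero off-diagonal entries, the eigenvector equations give, successively from $i=0$, that $w_i/w_{i+1}\asymp t^2$. By continuity in $\varepsilon$, we may assume
$$w_i\asymp t^{2(n-1-i)},\qquad\sum_{l<i}w_l\le w_i/2.\tag{5.4}$$

In $M_{2n}(N)$, put
$$Z=\sum_i z_i\otimes P_i,\qquad Z'=\sum_jz'_j\otimes Q_j,\qquad F=1_{(0,\infty)}(p_2ep_2-Zp_2)\le p_2.$$
Let $T$ be the binary tracial table of the following projections.

| Question | 1 | 2 | 3 | 4 | 5 | 6 |
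|---|---|---|---|---|---|---|
| Alice | $p_1$ | $p_2$ | $p_4$ | $Zp_1$ | $Z'(1-p_1)$ | $F$ |
| Bob | $p_1$ | $p_2$ | $p_3$ | $Zp_2$ | $Z'p_3$ | $e$ |

We call this the *ideal strategy*. We claim that $T\notin C_{qa}(6,2)$ for suitable $t$ and $\varepsilon$.

### 5.3. Proof of the claim

Suppose $T\in C_{qa}$, and take a realization as in §5.1. Denote Alice's effects by $a_1,a_2,a_4,A,A',\widetilde F$, and Bob's by $b_1,b_2,b_3,B,B',E$.

**Step 1: recovering the matrix algebra.**

An effect $a$ satisfies $\|a\psi\|^2\le\langle a\rangle$, with equality only if it is a projection. For $l=1,2$,
$$\|(a_l-b_l)\psi\|^2\le\langle a_l\rangle+\langle b_l\rangle-2\langle a_lb_l\rangle=0.$$
Thus $a_l,b_l$ are projections and $a_l\psi=b_l\psi$.

Next expand
$$\big\|\big(a_1-a_2+\varepsilon(b_3+a_4-1+\eta)\big)\psi\big\|^2.$$
Every cross term is now determined by $T$, and each square term is at most its ideal value. The ideal total is zero by (3.1). Hence this vector vanishes, and $a_4,b_3$ are projections.

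Define $a_3\in\mathcal A$ and $b_4\in\mathcal B$ by the linear relation in (3.1). They are self-adjoint, and $a_l\psi=b_l\psi$ for all four indices. By separation they too are projections.

Lemma 3.1 applies. The matrix units constructed there are polynomials in the four projections, since $h$ has finite spectrum. We may therefore assume (5.1) with $r=2n$, $a_l=p_l$ and $b_l=p_l^\circ$. By the linear relation, the table determines the correlation of any listed effect with each of the four projections on the other side.

**Step 2: recovering $e$.**

There is a matrix $0\le y\le1$ with $\langle aE\rangle=\operatorname{tr}(ay)$ for all $a\in M_{2n}$. The table shows that $y$ is supported under $p_1$, that $\operatorname{Tr}y=1$, and that $y$ has the same pairing with (5.3) as $e$ does. Simplicity of the top eigenvalue gives $y=e$.

It follows that $\|(E-e)\psi\|^2\le\langle E\rangle+\langle e\rangle-2\langle eE\rangle=0$. Thus $E=e^\circ$.

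**Step 3: extracting a table with the ideal value of $\Psi$.**

The hypotheses of Lemma 5.1 are identities between quantities determined by $T$. They hold for $(A,B)$ with $(p,q)=(p_1,p_2)$, and for $(A',B')$ with $(p,q)=(1-p_1,p_3)$. The resulting entries $A_{il}$ and $A'_{jj'}$ have ratios
$$\sqrt{\frac{1-\varepsilon^2\eta^2(2i+1)^2}{1-\varepsilon^2\eta^2(2l+1)^2}}\qquad\text{and}\qquad\sqrt{\frac{1-\gamma_j}{1-\gamma_{j'}}}.$$

For $i\ne l$, the squares of the first ratios are distinct nonconstant rational functions of $\varepsilon$, and they tend to $1$ as $\varepsilon\to0$. For $j\ne j'$, the second ratios tend to limits different from $1$. So, for small $\varepsilon>0$, each off-diagonal ratio of the first kind differs from $1$, from all the others of its kind, and from every ratio of the second kind.

Consider the table defined by the effects $A_{ii}\in\mathcal A_0$ and $B'_{jj}\in\mathcal B_0$. It belongs to $C_{qa}$. By (5.2), off-diagonal entries contribute nothing to the seven numbers
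$$\langle AB'\rangle,\quad\langle A'B\rangle,\quad\langle A\rangle,\quad\langle A(1-p_2)^\circ\rangle,\quad\langle B'\rangle,\quad\langle p_1B'\rangle,\quad\langle A'p_2^\circ\rangle.$$

Use (3.2), together with $A_{ii}\psi_0=B_{ii}\psi_0$ and $A'_{jj}\psi_0=B'_{jj}\psi_0$. These seven numbers are the quantities (4.1), in the same order, multiplied by $\eta$. The second, fourth and seventh have an additional factor $\varepsilon^2\eta^2$. The same formulas hold in the ideal strategy.

Thus the extracted table has the same value of $\Psi$ as the tracial table of $P_i,Q_j$. It remains to show that
$$\langle A_{ii}\rangle=\langle B_{ii}\rangle\longrightarrow1_S(i)\qquad(i\ge2M)\tag{5.5}$$
as $t\to0$, uniformly over realizations. Once this is known, we can replace these effects by the constants $1_S(i)$, changing $\Psi$ by $o(1)$. That contradicts Proposition 4.1.

**Step 4: a weighted sum is nearly scalar.**

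Put
$$W=\sum_{i\in S}w_i,\qquad\delta=\sum_{i<M}w_i.$$
Since $n-1\notin S$, (5.4) gives $W\le1/2$. In the ideal strategy, $eZp_2e=e\otimes x_0$, where
$$x_0=\sum_iw_iP_i,\qquad W\le x_0\le W+\delta.$$
In the realization, $e^\circ Be^\circ=e^\circ\otimes x$, where
$$x=\sum_{i,l}\langle\zeta_i,v\rangle\langle\zeta_l,v\rangle B_{il},\qquad0\le x\le1.$$

The table gives
$$\|(A-B)\psi\|^2\le(\operatorname{tr}\otimes\tau)\big(Z(p_1-p_2)^2\big)\le\varepsilon^2.$$
Comparing $\langle Ae^\circ\rangle$ with its ideal value therefore yields
$$\langle x\rangle=\tau(x_0)+O(\varepsilon).\tag{5.6}$$
The same norm estimate shows that Lemma 5.2 applies to $e^\circ$, $B$ and the vector state on $\mathcal B$.

Since $\widetilde F$ is an effect commuting with $\mathcal B$, we obtain, as $\varepsilon\to0$,
$$\langle\widetilde F(e^\circ-B)\rangle\le\langle(e^\circ-B)_+\rangle=\eta\langle\sqrt{1-x}\rangle+o(1).$$
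The left side is determined by $T$. By the definition of $F$, the bound $\|e-p_2ep_2\|\le2\varepsilon$, and the tracial case of Lemma 5.2, it equals $\eta\,\tau(\sqrt{1-x_0})+O(\varepsilon)$. Hence
$$\langle\sqrt{1-x}\rangle\ge\tau(\sqrt{1-x_0})-o(1).\tag{5.7}$$

Expanding the squares and using (5.6) and (5.7), we find
$$\big\langle(\sqrt{1-x}-\sqrt{1-W})^2\big\rangle\le\tau\big((\sqrt{1-x_0}-\sqrt{1-W})^2\big)+o(1)\le2\delta^2+o(1).$$
Also $|x-W|\le2|\sqrt{1-x}-\sqrt{1-W}|$. For fixed $t$, the number $\delta$ has a positive limit as $\varepsilon\to0$. We may therefore choose $\varepsilon$ so small that
$$\|(x-W)\psi_0\|^2\le9\delta^2.$$

By Step 3, the off-diagonal terms of $(x-W)\psi_0$ are orthogonal to each other and to its diagonal part. Lemma 5.1 also gives $\sum_{l\ne i}\|B_{il}\psi_0\|^2=\langle B_{ii}-B_{ii}^2\rangle$. Since $w_0$ is the smallest weight,
$$\Big\|\Big(\sum_iw_iB_{ii}-W\Big)\psi_0\Big\|\le3\delta,\qquad\sum_iw_i\langle B_{ii}-B_{ii}^2\rangle\le\frac{9\delta^2}{w_0}.\tag{5.8}$$

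**Step 5: reading the digits.**

The $B_{ii}$ generate a tracial algebra, because $B_{ii}\psi_0=A_{ii}\psi_0$. We use its $L^1$-norm. Put $R_i=1_{[1/2,1]}(B_{ii})$. Then $|R_i-B_{ii}|\le2(B_{ii}-B_{ii}^2)$.

By (5.4), both $\delta$ and $\delta^2/w_0$ are $O(w_{2M-2})$. Set
$$D=\sum_iw_i(R_i-1_S(i)).$$
Then (5.8) gives
$$\sum_iw_i\|R_i-B_{ii}\|_1=O(w_{2M-2}),\qquad\|D\|_1=O(w_{2M-2}).\tag{5.9}$$

The elements $q_i=|R_i-1_S(i)|$ are projections, and $D=\sum_i\pm w_iq_i$. Let
$$f_i=q_i\wedge\bigwedge_{l>i}(1-q_l).$$
By traciality, $0\le\langle q_lf_i\rangle\le\langle f_i\rangle$. Hence
$$\|D\|_1\ge|\langle Df_i\rangle|\ge\Big(w_i-\sum_{l<i}w_l\Big)\langle f_i\rangle\ge\frac{w_i}{2}\langle f_i\rangle.$$
Thus $\langle f_i\rangle=O(t^4)$ for $i\ge2M$.

Subadditivity of the trace on joins of projections gives
$$\langle q_i\rangle\le\langle f_i\rangle+\sum_{l>i}\langle q_l\rangle.$$
By descending induction, $\langle q_i\rangle=O(t^4)$ for $i\ge2M$. Together with (5.9), this proves (5.5).

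This proves the claim, and hence Theorem B for $(6,2)$. ∎

## 6. The other three scenarios

**Three questions, four answers.** Give Alice the measurements
$$\{Zp_1,\ (1-Z)p_1,\ Z'(1-p_1),\ (1-Z')(1-p_1)\},\quad\{F,\ p_2-F,\ 1-p_2\},\quad\{p_4,\ 1-p_4\}.$$
Give Bob
$$\{Zp_2,\ (1-Z)p_2,\ 1-p_2\},\quad\{Z'p_3,\ (1-Z')p_3,\ 1-p_3\},\quad\{e,\ p_1-e,\ 1-p_1\}.$$
Pad with zero effects. Each binary measurement in $T$ is obtained by merging answers of one of these measurements. Merging answers preserves $C_{qa}$, so this tracial table is outside $C_{qa}(3,4)$.

**Four questions, three answers.** Give Alice the ternary measurements determined by $Zp_1\le p_1$ and $F\le p_2$, and the binary measurements determined by $p_4$ and $Z'(1-p_1)$. Give Bob the ternary measurements determined by $Zp_2\le p_2$ and $Z'p_3\le p_3$, and the binary measurements determined by $p_1$ and $e$. For the same reason, their table $T_4$ is outside $C_{qa}(4,3)$.

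**Two questions, five answers.** Label the measurements of $T_4$ as $E^{x,s}$ for Alice and $G^{y,s}$ for Bob. Here $x,y\in\{0,1\}$, with $s=+1$ for the ternary measurements and $s=-1$ for the binary ones.

Let $X_0,X_1\in M_2$ be anticommuting self-adjoint unitaries, and put $Y_y=(X_0+(-1)^yX_1)/\sqrt2$. In $M_2\otimes M_{2n}(N)$, use the measurements
$$\Big\{\tfrac{1+sX_x}{2}\otimes E^{x,s}_a\Big\}_{s,a},\qquad\Big\{\tfrac{1+s'Y_y}{2}\otimes G^{y,s'}_b\Big\}_{s',b}.$$
Each party has two questions and $3+2=5$ answers. The tracial table is
$$T_2(s,a,s',b\mid x,y)=\frac14\Big(1+\frac{ss'(-1)^{xy}}{\sqrt2}\Big)\,T_4\big(a,b\mid(x,s),(y,s')\big).\tag{6.1}$$

Suppose $T_2\in C_{qa}$, and take a realization as in §5.1. Summing the effects with their signs gives self-adjoint contractions $\widetilde X_x$ and $\widetilde Y_y$ with $\langle\widetilde X_x\widetilde Y_y\rangle=(-1)^{xy}/\sqrt2$. The usual CHSH sum of squares is
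$$\sum_y\Big\|\Big(\frac{\widetilde X_0+(-1)^y\widetilde X_1}{\sqrt2}-\widetilde Y_y\Big)\psi\Big\|^2=\langle\widetilde X_0^2+\widetilde X_1^2+\widetilde Y_0^2+\widetilde Y_1^2\rangle-4\le0.$$
Thus both vectors vanish, and by separation all four contractions are unitaries. Also
$$\tfrac12(\widetilde X_0+\widetilde X_1)^2\psi=\widetilde Y_0^2\psi=\psi,$$
so $\widetilde X_0$ and $\widetilde X_1$ anticommute. We obtain (5.1) with $r=2$, $\widetilde X_x=X_x$ and $\widetilde Y_y=Y_y^\circ$.

Alice's effects with question $x$ and sign $s$ sum to $(1+sX_x)/2$, which is a minimal projection of $M_2$. They therefore have the form $\frac{1+sX_x}{2}\otimes\widetilde E^{x,s}_a$ for a POVM $\widetilde E^{x,s}$ in $\mathcal A_0$. The same argument gives POVMs $\widetilde G^{y,s'}$ in $\mathcal B_0$.

The scalar factor in (6.1) is never zero, so these POVMs realize $T_4$. This puts $T_4$ in $C_{qa}$, a contradiction. Hence $T_2\notin C_{qa}(2,5)$, which completes the proof of Theorem B. ∎
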